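\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\PS}{P\varSigma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Unitary representations of basis-conjugating groups]{Unitary representations of basis-conjugating groups\\ and of their Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\PS_n$ be the group of basis-conjugating automorphisms of a free group of rank $n$, also known as the pure loop braid group. We prove that a compact simple quotient of the Lie algebra of its descending central series involves at most four of the $n$ strands. It follows that an irreducible unitary representation of $\PS_n$ which is near the trivial one, or in which the eigenvalues of the standard generators generate a torsion-free group, is a tensor product of representations pulled back from $\PS_3$ and from $\PS_4$ modulo inner automorphisms. Factors of both kinds which cannot be built from fewer strands are constructed, with dense image in $SO(4r)$ for every $r\ge2$.
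\end{abstract}

\maketitle

\section{Introduction}

Fix a basis $x_1,\dots,x_n$ of the free group $F_n$. For distinct $k$ and $i$ define $\chi_{k,i}\in\Aut(F_n)$ by
\[
\chi_{k,i}(x_j)=\begin{cases}x_i^{-1}x_kx_i&\text{if } j=k,\\ x_j&\text{otherwise.}\end{cases}
\]
These automorphisms generate the basis-conjugating group $\PS_n$. It is the pure motion group of $n$ unlinked circles \cite{Go}, and it contains the pure braid group $P_n$. Together with the permutations of the basis it generates the braid--permutation group $\mathrm{BP}_n$ \cite{FRR}.

The product $\prod_{k\ne j}\chi_{k,j}$ is conjugation by $x_j$, so $\PS_n$ contains $\Inn(F_n)$. For $J\subset\{1,\dots,n\}$ write $\PS_J$ for the basis-conjugating group of the free group $F_J$ on the $x_j$ with $j\in J$. Forgetting the other strands gives a projection
\[
\pi_J\colon \PS_n\to\PS_J ,
\]
which keeps $\chi_{k,i}$ if $k,i\in J$ and kills it otherwise \cite{Ba,CPVW}.

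This article concerns finite-dimensional unitary representations of $\PS_n$ and of its Lie algebra. Its main result reduces those of the Lie algebra, for every $n$, to the cases $n\le4$. The starting point is McCool's presentation \cite{Mc}.

\begin{thm}\label{thm:mccool}
The group $\PS_n$ is generated by the $\chi_{k,i}$ subject to the following relations, in which different letters denote different indices:
\[
[\chi_{k,j},\chi_{s,t}]=1,\qquad[\chi_{i,j},\chi_{k,j}]=1,\qquad[\chi_{i,k},\chi_{i,j}\chi_{k,j}]=1 .
\]
\end{thm}

Let $\m_n$ be the real Lie algebra with generators $y_{k,i}$ and, with the same convention, the relations
\begin{equation}\label{eq:L}
[y_{k,j},y_{s,t}]=0,\qquad[y_{i,j},y_{k,j}]=0,\qquad[y_{i,k},y_{i,j}+y_{k,j}]=0 .
\end{equation}
The elements $\iota_j=\sum_{k\ne j}y_{k,j}$ correspond to the inner automorphisms.

Cohen, Pakianathan, Vershinin and Wu \cite{CPVW} studied the Lie algebra $gr^*(\PS_n)$ of the descending central series and showed that \eqref{eq:L} holds in it. They also determined the Lie algebra of the upper triangular subgroup. Berceanu and Papadima \cite{BP} then proved that $\m_n=gr^*(\PS_n)\otimes\R$. This Lie algebra is much less well understood than $gr^*(P_n)$; for example, its enveloping algebra is not Koszul for $n\ge4$ \cite{CG}.

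For the pure braid group, representations of the Lie algebra give representations of the group through the Knizhnik--Zamolodchikov equations \cite{Ko}. For every $n$ that Lie algebra has compact simple quotients in which all strands take part, such as those generated by transpositions \cite{Ma}. Correspondingly, the braid groups have many unitary representations with dense image \cite{FLW}. Analogues for loops have been sought with a view to topological quantum computation in three dimensions; see \cite{KMRW} and, for three loops, \cite{BCH}. Although \eqref{eq:L} closely resembles the infinitesimal braid relations, the answer is very different.

\begin{thm}\label{thm:local}
Let $\phi\colon\m_n\to\g$ be a surjection onto a compact simple Lie algebra. There is a set $J$ of at most four indices such that $\phi(y_{k,i})=0$ unless $k,i\in J$. If $\phi(\iota_j)\ne0$ for some $j$, then $J$ can be chosen with at most three elements.
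\end{thm}

A subalgebra of $\mathfrak u(d)$ is the direct sum of its center and of compact simple ideals. So every homomorphism $\m_n\to\mathfrak u(d)$ kills each iterated bracket of the $y_{k,i}$ in which five or more indices occur.

By Theorem \ref{thm:mccool}, a homomorphism $\phi\colon\m_n\to\mathfrak u(d)$ gives a representation of the group by $\chi_{k,i}\mapsto\exp\phi(y_{k,i})$; compare \cite{BP,BD}.

\begin{defin}
A representation $\rho\colon\PS_n\to U(d)$ is \emph{exponential} if it arises in this way.
\end{defin}

Theorem \ref{thm:mccool} also shows that $\chi_{k,i}\mapsto\chi_{k,i}^m$ defines an endomorphism $\psi_m$ of $\PS_n$.

\begin{thm}\label{thm:tensor}
Let $n\ge3$ and let $\rho\colon\PS_n\to U(d)$ be a representation.
\begin{enumerate}
\item If the eigenvalues of the $\rho(\chi_{k,i})$ all have positive real part, or if together they generate a torsion-free group, then $\rho$ is exponential. In every case $\rho\circ\psi_m$ is exponential for some $m\ge1$.
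\item If $\rho$ is exponential, it is a direct sum of representations of the form
\[
\bigotimes_{|J|=3}(\sigma_J\circ\pi_J)\ \otimes\ \bigotimes_{|J|=4}(\omega_J\circ\pi_J),
\]
where $\sigma_J$ and $\omega_J$ are exponential representations of $\PS_J$, and $\omega_J$ is trivial on $\Inn(F_J)$. In particular, an irreducible exponential representation has this form.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:BP}
Let $n\ge5$ and $d\ge2$. If $\rho\colon\mathrm{BP}_n\to U(d)$ restricts to an exponential representation of $\PS_n$, then the closure of its image does not contain $SU(d)$.
\end{cor}

The groups $\PS_2$ and $\PS_3/\Inn(F_3)$ are free, so they have many unitary representations. One might expect that the factors in Theorem \ref{thm:tensor} are all built from these. The next theorem shows that they are not, and that both bounds in Theorem \ref{thm:local} are sharp.

\begin{thm}\label{thm:examples}
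For every $r\ge2$ there are exponential representations
\[
\sigma\colon\PS_3\to SO(4r),\qquad \omega\colon\PS_4\to SO(4r),
\]
in which every $\chi_{k,i}$ has infinite order, with the following properties.
\begin{enumerate}
\item The image of $\Inn(F_3)\cap\bigcap_{|J|=2}\ker\pi_J$ under $\sigma$ is dense.
\item The representation $\omega$ is trivial on $\Inn(F_4)$, and the image of $\bigcap_{|J|=3}\ker\pi_J$ under $\omega$ is dense.
\end{enumerate}
\end{thm}

\noindent{\bf Remark 1.} The principal question about representations of $\PS_n$ is Bardakov's, whether the group is linear for $n\ge3$ \cite[Problem 15.9]{Kou}. It is not settled here. Unitarity enters the proof twice: through complete reducibility in Section \ref{sec:linear}, and through the variational property of the largest eigenvalue in Section \ref{sec:pencil}. Moreover, a unitary representation which is not exponential is described only on the image of $\psi_m$, and this subgroup has infinite index for $m\ge2$.

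\medskip
\noindent{\bf Remark 2.} Several ideas used below have earlier sources. The two commuting copies of a free group in Section \ref{sec:linear} are those used by Formanek and Procesi \cite{FP} to show that $\Aut(F_n)$ is not linear. Taking traces in a lantern-type relation, as in Section \ref{sec:pencil}, goes back to Vafa \cite{Va}. The argument with the largest eigenvalue is modelled on the work of Motzkin and Taussky \cite{MT}. The examples in Section \ref{sec:examples} are finite analogues of Voiculescu's free product representation \cite{Vo} for the infinite dihedral group.

\section{A symmetric form of the relations}

It is convenient to add an index $0$, so that the inner automorphisms are on the same footing as the other generators.

\begin{defin}
Let $S$ be a finite set. A \emph{system on $S$} in a real Lie algebra $\g$ is a family of elements $a_{i,j}\in\g$, indexed by ordered pairs of distinct elements of $S$, such that
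\begin{enumerate}
\item[(S1)] $\sum_{i\ne j}a_{i,j}=0$ for each $j$;
\item[(S2)] $[a_{i,j},a_{k,j}]=0$ for $i,j,k$ distinct;
\item[(S3)] $[a_{i,j},a_{k,l}]=0$ for $i,j,k,l$ distinct.
\end{enumerate}
\end{defin}

By (S1), $a_{i,j}+a_{k,j}=-\sum_{l\ne i,j,k}a_{l,j}$. Hence (S3) gives
\begin{enumerate}
\item[(S4)] $[a_{i,k},\,a_{i,j}+a_{k,j}]=0=[a_{k,i},\,a_{i,j}+a_{k,j}]$ for $i,j,k$ distinct.
\end{enumerate}
In particular, for any $J\subset S$ the elements $a_{k,i}$ with $k,i\in J$ satisfy \eqref{eq:L}.

\begin{lem}\label{lem:dictionary}
Let $\phi\colon\m_n\to\g$ be a homomorphism. The formulas
\[
a_{k,i}=\phi(y_{k,i}),\qquad a_{0,j}=-\phi(\iota_j),\qquad a_{j,0}=0\qquad(1\le i,j,k\le n,\ k\ne i)
\]
define a system on $\{0,1,\dots,n\}$.
\end{lem}

\begin{proof}
Conditions (S1) and (S2) are clear. The only new case of (S3) is $[a_{0,j},a_{k,l}]=0$ for distinct $j,k,l\ge1$. Write $\iota_j$ as $y_{k,j}+y_{l,j}$ plus terms $y_{i,j}$ with $i\ne k,l$. The first sum and each remaining term commute with $y_{k,l}$ by \eqref{eq:L}.
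\end{proof}

The next lemma is the Lie algebra form of the description of the kernel of $\PS_n\to\PS_{n-1}$ in \cite{Ba,CPVW}.

\begin{lem}\label{lem:ideal}
Suppose that $\g$ is generated by a system on $S$, and let $k\in S$. The subalgebra $\mathfrak k_k$ generated by the elements $a_{l,k}$ and $a_{k,l}$, for $l\ne k$, is an ideal of $\g$.
\end{lem}

\begin{proof}
It suffices to bracket the generators of $\mathfrak k_k$ with $a_{i,j}$, where $i,j\ne k$. By (S2) and (S3), the element $a_{i,j}$ commutes with all of these generators except possibly $a_{i,k}$, $a_{j,k}$ and $a_{k,i}$. For these three, (S4) gives
\[
[a_{i,j},a_{i,k}]=-[a_{k,j},a_{i,k}],\qquad
[a_{i,j},a_{j,k}]=-[a_{i,j},a_{i,k}],\qquad
[a_{i,j},a_{k,i}]=-[a_{k,j},a_{k,i}].
\]
All three brackets lie in $\mathfrak k_k$.
\end{proof}

\section{On pencils of Hermitian operators}\label{sec:pencil}

This section proves the following statement in linear algebra, on which Theorem \ref{thm:local} rests.

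\begin{prop}\label{prop:pencil}
Let $X_1,X_2,X_3$ be Hermitian operators which act irreducibly on a non-zero finite-dimensional Hermitian space $U$. Assume the following.
\begin{enumerate}
\item The sum of the images of $X_1$, $X_2$ and $X_3$ is direct.
\item For distinct $i,j\in\{1,2,3\}$ there is an operator $B_{i,j}$ on $U$ with
\[
[B_{i,j},X_l]=0\quad(l\ne i),\qquad [B_{i,j}+X_j,X_i]=0 .
\]
\end{enumerate}
Then one of the $X_j$ is zero.
\end{prop}

The proof compares two properties of the eigenvalues of $s_1X_1+s_2X_2+s_3X_3$. By (1) they do not vanish off the coordinate planes, and by (2) they are sums of functions of two variables. The following lemma shows that such a function is independent of one variable. Write $s=(s_1,s_2,s_3)$ and $\partial_j=\partial/\partial s_j$.

\begin{lem}\label{lem:algebraic}
Let $D(y,s)\in\C[y,s]$ be homogeneous and monic in $y$, and suppose that $D(0,s)$ is a non-zero multiple of a monomial. Let $\lambda$ be an analytic function on an open box $\Omega\subset\R^3$ with
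\[
D(\lambda(s),s)=0,\qquad\partial_1\partial_2\partial_3\lambda=0 .
\]
Then $\partial_l\lambda=0$ for some $l$.
\end{lem}

\begin{proof}
The analytic functions on $\Omega$ form a domain, so $\lambda$ is a root of an irreducible factor $P$ of $D$. This factor is homogeneous, can be taken monic in $y$, and is the minimal polynomial of $\lambda$ over $K=\C(s)$. Its constant term $P(0,s)$ divides $D(0,s)$ and has positive degree. So $P(0,s)$ is a non-zero multiple of a non-constant monomial. After renumbering, assume that it is divisible by $s_3$.

Consider the roots of $P$ in the field of Puiseux series in $s_3$ over an algebraic closure of $\C(s_1,s_2)$. All of them have order at least $0$, and their product has positive order. So one of them has the form
\[
\mu=\sum_{q>0}c_q(s_1,s_2)\,s_3^{\,q}.
\]
Derivations extend uniquely to algebraic extensions in characteristic zero. Hence the isomorphism $K(\lambda)\cong K(\mu)$ commutes with the $\partial_j$, and the $\partial_j$ act on $\mu$ term by term. The equation $\partial_1\partial_2\partial_3\mu=0$ gives $\partial_1\partial_2c_q=0$ for every $q>0$. Thus $\partial_1\partial_2\mu=0$, and therefore $\partial_1\partial_2\lambda=0$.

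Suppose that neither $\partial_1\lambda$ nor $\partial_2\lambda$ vanishes identically. For a suitable fixed value $s_3\ne0$ we then have $\lambda=F(s_1)+G(s_2)$, where $F$ and $G$ are non-constant algebraic functions of one variable. The identity
\[
P\bigl(F(s_1)+G(s_2),s_1,s_2,s_3\bigr)=0
\]
persists under analytic continuation of $F$ and of $G$ separately. The continuation of a non-constant algebraic function takes all but finitely many complex values at non-zero arguments. So there are $s_1,s_2\ne0$ and branches with $F(s_1)+G(s_2)=0$. This gives $P(0,s)=0$ at a point with $s_1s_2s_3\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pencil}]
Suppose that no $X_j$ is zero. Put
\[
X(s)=s_1X_1+s_2X_2+s_3X_3,\qquad T_{i,j}(s)=s_jB_{i,j}+s_iB_{j,i}.
\]

\emph{The determinant.} The common kernel of the $X_j$ is a proper invariant subspace, so it is zero. If $s\in\C^3$ has $s_1s_2s_3\ne0$ and $X(s)v=0$, then (1) gives $X_jv=0$ for each $j$, so $v=0$. Thus the polynomial $\det X(s)$ vanishes only on the coordinate planes. It is therefore a non-zero multiple of a monomial.

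\emph{The largest eigenvalue.} By (2),
\[
[T_{i,j}(s),X(s)]=s_is_j\bigl([B_{i,j},X_i]+[B_{j,i},X_j]\bigr)=-s_is_j\bigl([X_j,X_i]+[X_i,X_j]\bigr)=0 .
\]
Also by (2), the operator $X_j+\sum_{i\ne j}B_{i,j}$ commutes with $X_1$, $X_2$ and $X_3$. By Schur's lemma it is a scalar $c_j$. Hence
\begin{equation}\label{eq:lantern}
X(s)+T_{1,2}(s)+T_{1,3}(s)+T_{2,3}(s)=c_1s_1+c_2s_2+c_3s_3 .
\end{equation}

Off the zero set of a non-zero polynomial, the distinct eigenvalues of $X(s)$ and of each $T_{i,j}(s)$ are locally analytic functions with constant multiplicities. Choose a small open box $\Omega\subset\R^3$ which avoids this set and the coordinate planes. The eigenvalues of $T_{i,j}(s)$ are then analytic functions of $s_i$ and $s_j$ alone.

For $s\in\Omega$ let $\lambda(s)$ be the largest eigenvalue of the Hermitian operator $X(s)$, and let $E(s)$ be its eigenspace. This subspace varies continuously and is preserved by each $T_{i,j}(s)$. The multiplicity on $E(s)$ of each eigenvalue of $T_{i,j}(s)$ is constant by continuity. So the trace of $T_{i,j}(s)$ on $E(s)$ depends only on $s_i$ and $s_j$. Taking the trace of \eqref{eq:lantern} on $E(s)$ shows that $\partial_1\partial_2\partial_3\lambda=0$.

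Apply Lemma \ref{lem:algebraic} with $D(y,s)=\det(y-X(s))$. After renumbering, $\lambda$ is independent of $s_3$.

\emph{An invariant subspace.} Fix $s\in\Omega$, put $E=E(s)$, and let $v\in E$ be a unit vector. Let $s'=s+(0,0,\varepsilon)$, with $\varepsilon$ small and of either sign. Then
\[
\lambda(s)=\lambda(s')\ge\langle X(s')v,v\rangle=\lambda(s)+\varepsilon\langle X_3v,v\rangle .
\]
Thus $\langle X_3v,v\rangle=0$, and equality holds. So $v$ maximizes the Hermitian form of $X(s')$ on the unit sphere, and hence $v\in E(s')$. It follows that $X_3E=0$ and $E(s')=E$.

For $j=1,2$, the subspace $E$ is therefore preserved by $s_3B_{j,3}+s_jB_{3,j}$ for two different values of $s_3$. Since $s_j\ne0$, it is preserved by $B_{3,j}$.

We claim that $X_3wE=0$ for every word $w$ in $X_1$ and $X_2$. This has been shown for the empty word. By (2), the operator $B_{3,j}$ commutes with $X_1$ and $X_2$, and $X_j+B_{3,j}$ commutes with $X_3$. If the claim holds for $w$, then for $v\in E$ and $j=1,2$,
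\[
X_3X_jwv=(X_j+B_{3,j})X_3wv-X_3wB_{3,j}v=0 .
\]
This proves the claim by induction.

The span of the subspaces $wE$ is non-zero, is preserved by $X_1$ and $X_2$, and is killed by $X_3$. By irreducibility it is $U$. Hence $X_3=0$, a contradiction.
\end{proof}

\section{On brackets which are linear in one element}\label{sec:linear}

In this section $\g$ is a finite-dimensional real Lie algebra with an invariant inner product, and $(a_{i,j})$ is a system on $S$ in $\g$.

\begin{prop}\label{prop:linear}
Let $b,k\in S$ be distinct, and let $I\subset S\setminus\{b,k\}$ have three elements. Write $u_j=a_{b,j}$. If $j_1,\dots,j_m$ is a sequence in $I$ in which all three elements occur, then
\[
[u_{j_1},[u_{j_2},\dots,[u_{j_m},u_k]\dots]]=0 .
\]
\end{prop}

\begin{proof}
Let $\h$ be the subalgebra generated by the $u_j$ with $j\in I$. It acts by skew-Hermitian operators on $\g_\C=\g\otimes\C$. Let $N\subset\g_\C$ be the $\h$-submodule generated by $u_k$. It is an orthogonal sum of irreducible submodules. It suffices to show that each irreducible submodule $U\subset N$ is killed by some $u_j$ with $j\in I$. We check the hypotheses of Proposition \ref{prop:pencil} for the Hermitian operators
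\[
X_j=\sqrt{-1}\,\ad u_j|_U\qquad(j\in I).
\]

\emph{Hypothesis (1).} For $i\in I$ put
\[
Z_i=\ker(\ad u_i)+\bigcap_{j\in I\setminus\{i\}}\ker(\ad u_j)\ \subset\ \g_\C .
\]
The element $u_k+a_{i,k}$ commutes with $u_i$ by (S4). The element $a_{i,k}$ commutes with $u_j$ for $j\in I\setminus\{i\}$ by (S3). Hence $u_k=(u_k+a_{i,k})-a_{i,k}$ lies in $Z_i$.

For $j\in I$, the element $a_{k,j}$ centralizes $\h$ by (S2) and (S3). So $\ad a_{k,j}$ preserves $Z_i$. By (S4) we have $[u_j,u_k]=-[a_{k,j},u_k]$. Induction on $m$ gives
\[
\ad u_{j_1}\cdots\ad u_{j_m}(u_k)=(-1)^m\ad a_{k,j_m}\cdots\ad a_{k,j_1}(u_k)
\]
for every sequence in $I$. Therefore $N\subset Z_i$.

The orthogonal projection $\g_\C\to U$ commutes with $\h$. Applying it to the inclusion $U\subset Z_i$ gives
\[
U=\ker X_i+\bigcap_{j\in I\setminus\{i\}}\ker X_j .
\]
On taking orthogonal complements, the image of $X_i$ meets the sum of the other two images only in $0$. This holds for each $i\in I$, which is (1).

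\emph{Hypothesis (2).} Let $i,j\in I$ be distinct. By (S2)--(S4),
\[
[a_{i,j},u_l]=0\quad(l\in I\setminus\{i\}),\qquad[a_{i,j}+u_j,u_i]=0 .
\]
In particular $a_{i,j}$ normalizes $\h$. Let $\bar a_{i,j}$ be its orthogonal projection to $\h$. The difference $a_{i,j}-\bar a_{i,j}$ normalizes $\h$ and lies in the $\h$-submodule $\h^\perp$. So its brackets with $\h$ lie in $\h\cap\h^\perp=0$. Thus $\bar a_{i,j}$ satisfies the displayed relations as well. The operators $B_{i,j}=\sqrt{-1}\,\ad\bar a_{i,j}|_U$ then satisfy (2).

By Proposition \ref{prop:pencil}, some $X_j$ is zero.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}

We prove the following symmetric statement.

\begin{thm}\label{thm:symmetric}
Let $\g$ be a compact simple Lie algebra generated by a system on $S$. There is a set $Q\subset S$ with at most four elements such that $a_{i,j}=0$ unless $i,j\in Q$.
\end{thm}

\begin{proof}
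Consider Lie monomials in letters indexed by $S$. The \emph{content} of a monomial $w$ is the set of indices which occur in it. If $b$ is not in the content of $w$, let $w^b\in\g$ be the value of $w$ when the letter with index $j$ is replaced by $a_{b,j}$.

Among all pairs $(b,w)$ for which $w^b\ne0$ and the content of $w$ has at most three elements, choose one whose content $J$ is as large as possible. Such pairs exist because $\g\ne0$. Put $Q=J\cup\{b\}$, and let $k\in S\setminus Q$. Then the following holds.
\begin{enumerate}
\item[$(*)$] Let $(c,e)$ be $(b,k)$ or $(k,b)$. If a monomial $v$ has content $J\cup\{e\}$, and $e$ occurs in it exactly once, then $v^c=0$.
\end{enumerate}
If $|J|\le2$, this follows from the choice of $J$. If $|J|=3$, the Jacobi identity expresses $v$ as a linear combination of nested brackets in the same letters, with the letter $e$ innermost. These vanish by Proposition \ref{prop:linear}.

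Next we show that $w^b$ commutes with every generator of the ideal $\mathfrak k_k$ of Lemma \ref{lem:ideal}. There are four cases.\begin{enumerate}
\item[(i)] The elements $a_{k,l}$ with $l\ne b$, and $a_{l,k}$ with $l\notin Q$. These commute with $a_{b,j}$ for each $j\in J$, by (S2) and (S3).
\item[(ii)] The element $a_{b,k}$. Here $[w^b,a_{b,k}]=0$ by $(*)$.
\item[(iii)] The elements $a_{l,k}$ with $l\in J$. The derivation $\ad a_{l,k}$ sends $a_{b,l}$ to $[a_{b,l},a_{b,k}]$ by (S4). It kills $a_{b,j}$ for $j\in J\setminus\{l\}$ by (S3). So $[a_{l,k},w^b]$ is a sum of values $v^b$ covered by $(*)$, and is zero.
\item[(iv)] The element $a_{k,b}$. For $j,j'\in J$ the elements $a_{b,j}$ and $a_{k,j'}$ commute. Hence $w^b+w^k$ is the value of $w$ on the elements $a_{b,j}+a_{k,j}$, which commute with $a_{k,b}$ by (S4). Since $[w^k,a_{k,b}]=0$ by $(*)$, we get $[w^b,a_{k,b}]=0$.
\end{enumerate}

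Thus the non-zero element $w^b$ centralizes the ideal $\mathfrak k_k$. As $\g$ is simple, $\mathfrak k_k=0$. This holds for every $k\notin Q$, which proves the statement.
\end{proof}

Apply Theorem \ref{thm:symmetric} to the system of Lemma \ref{lem:dictionary}, and put $J=Q\setminus\{0\}$. If some $\phi(\iota_j)=-a_{0,j}$ is non-zero, then $0\in Q$, and so $|J|\le3$. This proves Theorem \ref{thm:local}.

\section{Proof of Theorem \ref{thm:tensor} and Corollary \ref{cor:BP}}

We begin with part (1). Under each hypothesis we define a logarithm $\log g\in\mathfrak u(d)$, for $g$ equal to some $\rho(\chi_{k,i})$ or to some product $\rho(\chi_{i,j}\chi_{k,j})$.

If the eigenvalues of the $\rho(\chi_{k,i})$ have positive real part, use the principal logarithm. If they generate a torsion-free group $\Lambda$, then $\Lambda$ is free abelian of finite rank. In that case choose a homomorphism $\ell\colon\Lambda\to\sqrt{-1}\,\R$ with $e^{\ell(\zeta)}=\zeta$, and let $\log g$ act by $\ell(\zeta)$ on the $\zeta$-eigenspace of $g$.

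In both cases $\log g$ is a polynomial in $g$, and
\[
\log\rho(\chi_{i,j}\chi_{k,j})=\log\rho(\chi_{i,j})+\log\rho(\chi_{k,j}).
\]
By Theorem \ref{thm:mccool}, the elements $\log\rho(\chi_{k,i})$ satisfy \eqref{eq:L}. So $\rho$ is exponential.

For an arbitrary $\rho$, let $m$ be the order of the torsion subgroup of the group generated by the eigenvalues. The second hypothesis then holds for $\rho\circ\psi_m$.

For part (2), let $\rho(\chi_{k,i})=\exp\phi(y_{k,i})$, and put $\g=\phi(\m_n)\subset\mathfrak u(d)$. After decomposing $\C^d$, we may assume that $\g$ acts irreducibly. Write $\g=\mathfrak z\oplus\bigoplus_\alpha\g_\alpha$, with $\mathfrak z$ central and each $\g_\alpha$ compact simple. Then $\mathfrak z$ acts by scalars, and $\C^d=\bigotimes_\alpha V_\alpha$, where $V_\alpha$ is a unitary $\g_\alpha$-module. Accordingly
\[
\rho=\eta\otimes\bigotimes_\alpha\rho_\alpha ,
\]
where $\eta$ is a unitary character, and $\rho_\alpha$ is the exponential representation defined by the component $\phi_\alpha\colon\m_n\to\g_\alpha$.

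By Theorem \ref{thm:local}, $\phi_\alpha$ kills each $y_{k,i}$ whose indices do not both lie in a certain set $J_\alpha$. This set can be taken to have three elements, or else to have four elements with $\phi_\alpha(\iota_j)=0$ for all $j$. So $\rho_\alpha$ is the pullback under $\pi_{J_\alpha}$ of an exponential representation of $\PS_{J_\alpha}$. In the second case that representation is trivial on inner automorphisms.

The character $\eta$ is a product of characters, each of which is non-trivial on at most one generator. Each of these is pulled back from some $\PS_J$ with $|J|=3$. Collecting the factors with the same $J$ proves Theorem \ref{thm:tensor}.

Now suppose that $\rho$ is as in Corollary \ref{cor:BP} and that the closure of its image contains $SU(d)$. Since $\PS_n$ has finite index in $\mathrm{BP}_n$, the closure of $\rho(\PS_n)$ also contains $SU(d)$. So $\rho|_{\PS_n}$ is irreducible and has the form in Theorem \ref{thm:tensor}. The group $SU(d)$ preserves no non-trivial tensor decomposition of $\C^d$, so only one factor has dimension greater than $1$. Since $n\ge5$, some $\rho(\chi_{k,i})$ is then a scalar. All the $\chi_{k,i}$ are conjugate in $\mathrm{BP}_n$, so $\rho(\PS_n)$ consists of scalars. This contradiction proves Corollary \ref{cor:BP}.

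\section{Proof of Theorem \ref{thm:examples}}\label{sec:examples}

Let $\Gamma$ be the dihedral group of order $4r$, generated by involutions $\tau_1$ and $\tau_2$ whose product has order $2r$. List its elements as $g_m$, for $m\in\Z/4r$, by
\[
g_0=1,\qquad g_{m+1}=\begin{cases}\tau_1g_m&\text{if $m$ is even,}\\ \tau_2g_m&\text{if $m$ is odd.}\end{cases}
\]
The element $z=g_{2r}$ is central, and $zg_m=g_{m+2r}$.

Let $V=\C[\Gamma]$, with the $g_m$ as orthonormal basis. Let $L_j$ and $R_j$ be left and right multiplication by $\tau_j$. Regard functions on $\Gamma$ as diagonal operators on $V$.

Let $f_1$ equal $1$ on $g_0,\dots,g_{2r-1}$ and $-1$ elsewhere. Let $f_2$ equal $1$ on $g_1,\dots,g_{2r}$ and $-1$ elsewhere. Put $f_j'(g)=f_j(g^{-1})$. Then $f_j(\tau_jg)=f_j(g)$, and so
\begin{equation}\label{eq:steps}
[f_j,L_j]=0,\qquad[f_j',R_j]=0 .
\end{equation}
The function
\[
f=f_1-f_2=f_1'-f_2'
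\]
equals $2$ at $1$, equals $-2$ at $z$, and vanishes elsewhere.

Define twelve real symmetric operators by
\[
\begin{array}{lll}
A_{0,1}=L_1,\quad & A_{2,1}=R_1-L_1,\quad & A_{3,1}=-R_1,\\[2pt]
A_{0,2}=L_2, & A_{1,2}=R_2-L_2, & A_{3,2}=-R_2,\\[2pt]
A_{0,3}=f, & A_{1,3}=f_2, & A_{2,3}=-f_1,\\[2pt]
A_{3,0}=f, & A_{1,0}=f_2', & A_{2,0}=-f_1'.
\end{array}
\]

\begin{lem}\label{lem:system}
The operators $a_{i,j}=\sqrt{-1}\,A_{i,j}$ form a system on $\{0,1,2,3\}$ in $\mathfrak u(4r)$. Each of them is non-zero and has its eigenvalues in $\sqrt{-1}\,\Z$.
\end{lem}

\begin{proof}
The operators in each row commute and have sum zero. This gives (S1) and (S2). Condition (S3) has one case for each way of splitting the indices into two pairs.
\begin{itemize}
\item For $\{0,1\}$ and $\{2,3\}$, the operators $L_1,f_2'$ must commute with $f_1,R_2$. This follows from \eqref{eq:steps}, because left and right multiplications commute and diagonal operators commute.
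\item For $\{0,2\}$ and $\{1,3\}$, the operators $L_2,f_1'$ commute with $f_2,R_1$ for the same reasons.
\item For $\{0,3\}$ and $\{1,2\}$, the operator $f$ must commute with $R_j-L_j$. The image of $f$ is spanned by the central elements $1$ and $z$, so $(R_j-L_j)f=0$. Transposing gives $f(R_j-L_j)=0$.
\end{itemize}
The operators $L_j$ and $R_j$ are commuting involutions. They are different because $\tau_j$ is not central when $r\ge2$. The last assertion follows.
\end{proof}

Define a real symmetric involution $C$ of $V$ by $Cg_m=(-1)^mg_{m+2r}$. It is the product of multiplication by $z$ and of the function $(-1)^m$. The first factor commutes with $L_j,R_j$ and anticommutes with $f_j,f_j'$. The second does the opposite. Hence $C$ anticommutes with every $A_{i,j}$.

As the $A_{i,j}$ are symmetric, they lie in the complex orthogonal Lie algebra $\mathfrak{so}(C)$ of the bilinear form with matrix $C$. So the $a_{i,j}$ lie in its compact form $\mathfrak{so}(C)\cap\mathfrak u(4r)$. A unitary change of basis identifies this compact form with $\mathfrak{so}(4r)$.

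\begin{lem}\label{lem:generate}
The elements $a_{0,1}$, $a_{0,2}$ and $a_{0,3}$ generate $\mathfrak{so}(4r)$.
\end{lem}

\begin{proof}
It suffices to show that the complex Lie algebra $\mathfrak l$ generated by $L_1$, $L_2$ and $f$ is $\mathfrak{so}(C)$. Let $E_{m,m'}$ be the matrix units, and put $H_m=E_{m,m}-E_{m+2r,m+2r}$. The $H_m$ span a Cartan subalgebra of $\mathfrak{so}(C)$. If $\epsilon_m$ is the weight of $g_m$, then $\epsilon_{m+2r}=-\epsilon_m$.

We have $H_0=f/2\in\mathfrak l$. Suppose that $H_m\in\mathfrak l$. One of $L_1,L_2$ exchanges $g_m$ with $g_{m+1}$, and also $g_{m+2r}$ with $g_{m+2r+1}$. Its components in the eigenspaces of $\ad H_m$ with eigenvalues $1$ and $-1$ are
\[
E_{m,m+1}+E_{m+2r+1,m+2r}\qquad\text{and}\qquad E_{m+1,m}+E_{m+2r,m+2r+1}.
\]
These lie in $\mathfrak l$, and their bracket is $H_m-H_{m+1}$. Hence $H_{m+1}\in\mathfrak l$.

By induction $\mathfrak l$ contains the Cartan subalgebra and the root vectors for all the roots $\pm(\epsilon_m-\epsilon_{m+1})$. Those with $0\le m\le2r-2$, together with the Cartan subalgebra, generate $\mathfrak{gl}_{2r}$. Those with $m=2r-1$ have roots $\pm(\epsilon_{2r-1}+\epsilon_0)$. They lie in the two remaining summands of
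\[
\mathfrak{so}(C)=\mathfrak{gl}_{2r}\oplus\Lambda^2\C^{2r}\oplus(\Lambda^2\C^{2r})^*,
\]
and these summands are irreducible under $\mathfrak{gl}_{2r}$. So $\mathfrak l=\mathfrak{so}(C)$.
\end{proof}

Choose a real number $t$ with $t/\pi$ irrational. Define $\sigma$ on $\PS_3$ by
\[
\sigma(\chi_{k,i})=\exp(t\,a_{k,i})\qquad(k,i\in\{1,2,3\}).
\]
Define $\omega$ on $\PS_4$ by the same formula for all four indices, with the index $0$ renamed $4$. Both are exponential representations into $SO(4r)$, because a system satisfies \eqref{eq:L}.

By Lemma \ref{lem:system}, each $\exp(t\,a_{i,j})$ generates a dense subgroup of the circle $\exp(\R\,a_{i,j})$. In particular every $\chi_{k,i}$ has infinite order in both representations.

By (S1), $\omega$ is trivial on inner automorphisms, and $\sigma$ sends conjugation by $x_j$ to $\exp(-t\,a_{0,j})$. By Lemma \ref{lem:generate}, the image of $\Inn(F_3)$ under $\sigma$ and the image of $\PS_4$ under $\omega$ are both dense.

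Finally, $\mathfrak{so}(4r)$ is simple for $r\ge2$. So a normal subgroup of $\PS_3$ or $\PS_4$ with infinite image has dense image. This applies to each $\ker\pi_J$ in the statement, because it contains some $\chi_{k,i}$. If two normal subgroups have dense image, then so does their commutator subgroup, and hence so does their intersection. Properties (1) and (2) follow, and Theorem \ref{thm:examples} is proved.

\section{Problems}

\begin{enumerate}
\item Is the representation $\sigma$ faithful for some $r$ and $t$? If so, then $\PS_3$ and $\mathrm{BP}_3$ are linear.
\item Does Theorem \ref{thm:local} hold for simple complex quotients of $\m_n$ in which some $\iota_j$ is non-zero?
\item Describe the unitary representations of $\PS_n$ which are not exponential. In particular, does Corollary \ref{cor:BP} hold for large $n$ without that hypothesis?
\item Classify the compact simple Lie algebras generated by a system on four indices in which all four indices take part.
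\end{enumerate}

\end{document}
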